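\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cala}{\mathcal A}
\newcommand{\cali}{\mathcal I}
\newcommand{\kbar}{\overline k}
\newcommand{\ks}{k^{sep}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
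\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Endoscopic symmetric varieties]{A direct construction of endoscopic symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Leslie's existence and uniqueness theorem for symmetric varieties of endoscopic groups. The endoscopic involution is written down by a formula and descended to the ground field by Hilbert's Theorem 90, with no appeal to the classification of involutions. The same argument realizes the prescribed geometric cocycle, so that the cohomological conjecture assumed in the original statement is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
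\tableofcontents

\section{Introduction}

The aim of this paper is to give a direct proof of the main theorem of \cite{Les}. Starting from a symmetric variety $X$ of a quasi-split group $G$ and a point of the dual symmetric variety, that theorem produces a symmetric variety $X_\fe$ of an endoscopic group $G_\fe$. Such varieties are expected to account for the unstable terms of the relative trace formula; see \cite{HL} for a recent fundamental lemma in this setting. We first recall the objects in the statement. Precise definitions are in Sections \ref{S:forms} and \ref{S:dual}.

\subsection{The dual group and its descendants}
Let $k$ be a field, $\Ga=\Gal(\ks/k)$, and $G$ a quasi-split connected reductive $k$-group. We assume that $\mathrm{char}(k)\neq2$, and that $\mathrm{char}(k)\neq3$ if $G$ has a factor of type $G_2$. This includes the good characteristics allowed in \cite{Les}. Let $\theta$ be a $k$-involution of $G$, let $H$ be a smooth $k$-subgroup with $(G^\theta)^\circ\subset H\subset N_G(G^\theta)$, and put $X=H\backslash G$. The canonical torus $A_X$ of $X$ is a quotient of the canonical Cartan $A$ of $G$.

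On the dual side there is a sequence $\check G_X\overset{\varphi}{\to}\hat G_X\subset\check G$. The image $\check G_X^*$ of $\varphi$ is fixed by an involution $\vartheta$ of $\hat G_X$, and the dual symmetric variety $\hat X=\check G_X^*\backslash\hat G_X$ has the $\Ga$-equivariant symmetrization map $\hat s(\check G_X^*g)=g^{-1}\vartheta(g)$. The locus $\hat X^\heartsuit$ consists of the semi-simple points $x$ for which $\hat s(x)$ centralizes a $\check G_X^*$-conjugate of the Levi subgroup dual to the parabolic roots of $X$; see \eqref{eq:heart}. For such a point, the connected centralizers of $\hat s(x)$ form the \emph{descendant}
\begin{equation}\label{eq:descendant}
\check G_{X,x}\overset{\varphi}{\lra}\hat G_{X,x}\subset\check G_x,\qquad \check G_{X,x}=\varphi^{-1}(\hat G_{X,x})^\circ .
\end{equation}
If $x$ is $\Ga$-fixed, then $\Ga$ acts on the based root datum of $\check G_x$. This defines the quasi-split endoscopic group $G_\fe$, with $\check G_\fe=\check G_x$.

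\subsection{Rational forms}
The dual sequence does not determine the $k$-form of $X$. Let $\cala_X=H\backslash N_G(H)$, and let $\cala_X^\flat$ be the subgroup acting on $H$ by inner automorphisms. A $G$-form of $X$ is \emph{$G$-inner} if it is given by a cocycle with values in $\cala^\flat_X$. Leslie defines a finite quotient $\Aut_d(X)$ of $\cala_X/\cala_X^\flat$ and a \emph{geometric cocycle} $\mu_X$ with values in it. He calls $X$ \emph{well adapted} if $\cala_X/\cala_X^\flat\to\Aut_d(X)$ is an isomorphism.

\subsection{Endoscopic symmetric varieties}
We prove the following.

\begin{Thm}\label{T:main}
Let $x\in\hat X^{\heartsuit,\Ga}$, and let $G_\fe$ be its endoscopic group. There are a $k$-involution $\theta_\fe$ of $G_\fe$ and a smooth $k$-subgroup $(G_\fe^{\theta_\fe})^\circ\subset H_\fe\subset N_{G_\fe}(G_\fe^{\theta_\fe})$ such that $X_\fe=H_\fe\backslash G_\fe$ has the following properties.
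\begin{enumerate}
\item\label{i:torus} The quotient map $A_\fe\to A_{X_\fe}$ is the twist of $A\to A_X$ by a $1$-cocycle with values in the little Weyl group.
\item\label{i:dual} The dual sequence $\check G_{X_\fe}\to\hat G_{X_\fe}\subset\check G_\fe$ is $\check G_\fe$-conjugate to \eqref{eq:descendant}, compatibly with the dual involutions.
\item\label{i:dist} If $X$ is well adapted, there is a canonical $k$-morphism
$\dist_\fe:\Aut_d(X)\to\Aut_d(X_\fe)$.
\item\label{i:cocycle} In that case $\mu_{X_\fe}$ is cohomologous to $\dist_\fe\circ\,\mu_X$.
\end{enumerate}
If $X_\fe$ is also well adapted, the quotient in \eqref{i:torus} and the class in \eqref{i:cocycle} determine it up to $G_\fe$-inner form.
\end{Thm}

\begin{Rem}
This is \cite[Theorem 1.4]{Les} with one hypothesis removed. There, \eqref{i:cocycle} is conditional on the surjectivity of $H^1(k,\cala_{X_\fe})\to H^1(k,\Aut_d(X_\fe))$, which is \cite[Conjecture 3.17]{Les}. We neither use nor prove that conjecture.

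The restatement \cite[Theorem 8.5]{Les} phrases \eqref{i:torus} as an embedding of a torus into a pure inner twist of $X$. Its proof passes through \cite[Proposition 7.16]{Les}, and so uses an assumption on rational orbits. Proposition \ref{P:flat} gives the embedding under the same assumption, and Example \ref{E:circle} shows that some assumption is needed.
\end{Rem}

\subsection{Prior work}
To our knowledge, the only earlier proof is that of \cite{Les}. It obtains $\theta_\fe$ from Helminck's theorem on admissible $(\Ga,\theta)$-indices \cite{Hel}, after reducing to restricted rank one and inspecting Satake diagrams. It then treats three positions of $H$ separately, using functoriality of dual groups and the theory of colors.

We replace these steps by three observations. The standard formula for $\theta$ in terms of a pinning makes sense in $G_\fe$, and defines an involution there. The possible involutions form a torsor under an induced torus, so Hilbert's Theorem 90 settles the rationality questions. Finally, $G_\fe$ has the same real and imaginary roots as $G$, and these roots control both the subgroups $H$ and the dual sequence.

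The pinning formula is taken from \cite{BBBR} and \cite[Section 2]{Kol}. Hilbert's Theorem 90 is applied to lattices of spherical roots in \cite[Lemma 3.14]{Les}; see also \cite{BG}. Lemma \ref{L:KA} is an algebraic form of the classical description of the group $M$ of a real reductive group \cite[Section VII.5]{Kna}. Singling out the roots orthogonal to the half-sum of the positive imaginary roots is an idea found in \cite{Nad,SV,Tak}. The definition of $\dist_\fe$ and the argument for Proposition \ref{P:flat} are Leslie's. Our proofs quote only definitions from \cite{Les}. We quote the construction of $\check G_X$ and $\hat G_X$ from \cite{KS,Kn19}, which is needed to state the theorem.

\subsection{Outline}
Section \ref{S:prelim} recalls the structure theory we use. Section \ref{S:inv} transfers and descends involutions. Section \ref{S:forms} describes symmetric subgroups and their forms, and Section \ref{S:dual} describes the dual groups without reference to a base. Theorem \ref{T:main} is proved in Section \ref{S:endo}.

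\section{Preliminaries}\label{S:prelim}

Unless stated otherwise, points are $\kbar$-points and closed subgroups are reduced. Involutions may be trivial. We write $Z$ for the center of $G$ and $K=(G^\theta)^\circ$. For a $\theta$-stable torus $T$, let $T^+$ and $T^-$ be the largest subtori on which $\theta$ acts trivially and by inversion.

Let $(A,B)$ be a Borel pair with $\theta(A)=A$, and let $\De\subset\Phi^+\subset\Phi$ be its roots. A root $\al$ is \emph{real} if $\theta\al=-\al$ and \emph{imaginary} if $\theta\al=\al$. Let $\Phi_0$ be the set of imaginary roots, and let $\rho_0$ and $\rho_0^\vee$ be the half-sums of its positive roots and coroots. Put $\bar\al=\al-\theta\al$.

\begin{Def}
The pair $(A,B)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\theta(\Phi^+\setminus\Phi_0)\subset-\Phi^+$, and
\item[(b)] $\theta$ is the identity on the root subgroup $U_\al$ for each $\al\in\Phi_0$.
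\end{enumerate}
Equivalently, $A^-$ is a maximal $\theta$-split torus and $B$ is maximally $\theta$-split.
\end{Def}

We use the following standard facts. For the first three, in which $(A,B)$ is admissible, see \cite[Section 1]{Vus}, \cite[Sections 2, 4, 8]{Ric} and \cite{Spr}. The last is \cite[7.5, 8.2, 9.16]{Ste}.
\begin{enumerate}
\item[(F1)] Admissible pairs exist, and their Borel subgroups form the open $K$-orbit in the flag variety. The set $\De_0=\De\cap\Phi_0$ is a base of $\Phi_0$. If $w_0$ is the longest element of $W(\Phi_0)$, then $\tau=-w_0\theta$ is an involution of the based root datum.
\item[(F2)] The set $\bar\Phi=\{\bar\al:\al\in\Phi\setminus\Phi_0\}$ is a possibly non-reduced root system with base $\bar\De=\{\bar\al:\al\in\De\setminus\De_0\}$. Its Weyl group, the \emph{little Weyl group}, is $N_K(A^-)/Z_K(A^-)$.
\item[(F3)] The group $N=\{g\in G:g\theta(g)^{-1}\in Z\}$ is the normalizer of $K$. It equals $KA^\natural$, where $A^\natural=A\cap N$.
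\item[(F4)] Some Borel pair of $G$ is $\theta$-stable. The involution $\theta$ lifts to the simply connected cover $G_{sc}$ of $G_{der}$, and $G_{sc}^\theta$ is connected.
\end{enumerate}

Since $G$ is quasi-split, the open orbit in (F1) has a $k$-point $B$, by density if $k$ is infinite and by Lang's theorem if $k$ is finite. The unipotent radical of $B\cap\theta(B)$ lies in $K$ by (b), so any maximal $k$-torus $A$ of $B\cap\theta(B)$ gives an admissible pair. We fix such a pair over $k$.

We shall also use that
\begin{equation}\label{eq:normal}
\al+\theta\al\notin\Phi\qquad\text{for all }\al\in\Phi.
\end{equation}
Otherwise, for a root vector $E$ of $\al$, the bracket $[E,\theta E]$ would be non-zero by our assumption on the characteristic. It would lie in an imaginary root space and be negated by $\theta$, contrary to (b).

\section{Involutions on groups and root systems}\label{S:inv}

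Let $(G',A',B')$ be a connected reductive group with a Borel pair, and let $\theta$ be an involution of its root datum satisfying (a). We write $\cali(G')$ for the set of involutions of $G'_{\ks}$ which induce $\theta$ on $A'$ and satisfy (b). Recall that two $\ks$-automorphisms which agree on $A'$ differ by $\Ad(t)$ for a unique $t\in A'_{ad}(\ks)$.

\subsection{Transfer}
Choose a pinning of $(G,A,B)$ over $\ks$. Let $\omega$ be its Chevalley involution, $\tilde\tau$ the pinned automorphism inducing $\tau$, and $n$ the Tits lift of $w_0$. Then $\Ad(n)$, $\omega$ and $\tilde\tau$ commute with each other, their product is the identity on $U_\al$ for $\al\in\Phi_0$, and $\Ad(n)^2=\Ad(z)$ with $z=(2\rho_0^\vee)(-1)$. See \cite[Proposition 2.2]{Kol}, and also \cite[Section 5]{AV}. These facts require only that $\tau$ be an involution of the based root datum which agrees with $-w_0$ on $\De_0$. They are identities in the Chevalley group scheme over $\zz$, so they hold in every characteristic. Thus
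\begin{equation}\label{eq:phi}
\phi=\Ad(n)\,\omega\,\tilde\tau
\end{equation}
induces $\theta$ on $A$, satisfies (b), and has $\phi^2=\Ad(z)$.

\begin{Prop}\label{P:transfer}
Let $\Phi'\subset\Phi$ be a $\theta$-stable root subsystem containing $\Phi_0$, not necessarily additively closed. Let $G'$ be the reductive $\ks$-group with maximal torus $A$, roots $\Phi'$, coroots $\Phi'^\vee$, and positive roots $\Phi'\cap\Phi^+$. Then $\cali(G')\neq\emptyset$.
\end{Prop}

\begin{proof}
On $G$ we have $\theta=\Ad(t)\phi$ for some $t\in\Hom(\zz\Phi,(\ks)^\times)$. By (b), $t$ is trivial on $\Phi_0$. Since $\theta^2=1$, the character $t\,\theta(t)\,z$ of $\zz\Phi$ is trivial.

The roots of $\De_0$ are simple in $\Phi'$, and $\tau$ preserves $\Phi'\cap\Phi^+$. Hence \eqref{eq:phi} also defines an automorphism $\phi'$ of $G'$, and $\phi'^2=\Ad(z)$ for the same $z$. Let $t'$ be the restriction of $t$ to $\zz\Phi'$. Then $\Ad(t')\phi'$ induces $\theta$ on $A$, satisfies (b), and has square $\Ad(t'\theta(t')z)=1$.
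\end{proof}

\subsection{Descent}
In the next statement we drop the primes, and assume only that $\theta$ is given on the root datum. Put $\Lam=\zz\bar\De$ and
\[
S=\{t\in A_{ad}:\ t\,\theta(t)=1,\ \ \al(t)=1\text{ for }\al\in\Phi_0\}.
\]
Let $q:A\to S$ be the map $a\mapsto a\theta(a)^{-1}$. Its kernel is $A^\natural$.

\begin{Prop}\label{P:descent}
Suppose that $(G,A,B)$ and $\theta|_A$ are defined over $k$, and that $\cali(G)\neq\emptyset$. Then $S$ is an induced torus, and $q$ is surjective and identifies $X^*(S)$ with $\Lam$. The set $\cali(G)$ is a torsor under $S(\ks)$. Its elements are conjugate under $A$, and at least one is defined over $k$.
\end{Prop}

\begin{proof}
We have $\theta\al\equiv-\tau\al$ modulo $\zz\Phi_0$. In the coordinates $\De$ on $A_{ad}$, the equations of $S$ are therefore $\al=1$ for $\al\in\De_0$ and $\al=\tau\al$ for $\al\in\De\setminus\De_0$. So $S$ is a torus, and $X^*(S)$ has a basis permuted by $\Ga$. The map $A_{ad}\to S$ induced by $q$ restricts to squaring on $S$, so $q$ is surjective. Since $\al\circ q=\bar\al$, it identifies $X^*(S)$ with $\Lam$.

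For $\theta_1\in\cali(G)$ we have $(\Ad(t)\theta_1)^2=\Ad(t\theta(t))$. Thus $\Ad(t)\theta_1\in\cali(G)$ exactly when $t\in S(\ks)$. The group $\Ga$ acts on this torsor, and it has a fixed point because $H^1(k,S)=1$. Finally,
\begin{equation}\label{eq:conj}
\Ad(q(a))\,\theta_1=\Ad(a)\,\theta_1\Ad(a)^{-1},
\end{equation}
which gives the conjugacy.
\end{proof}

\section{Symmetric subgroups and their forms}\label{S:forms}

\subsection{Reduction to the torus}

\begin{Lem}\label{L:KA}
The group $D_0=K\cap A$ is generated by $A^+$ and the elements $\ga^\vee(-1)$ with $\ga$ real.
\end{Lem}

\begin{proof}
By (F4), $K$ is the product of $(Z^\circ)^+$ and the image of $G_{sc}^\theta$. We may therefore assume that $G=G_{sc}$, in which case $D_0=A^\theta$. Choose a $\theta$-fixed cocharacter which is orthogonal only to the real roots, and a base $\Pi$ for which it is dominant. The real roots then have a base $\Pi_1\subset\Pi$, and $\theta$ preserves the set of non-real $\Pi$-positive roots. Hence $w_1\theta$ preserves $\Pi$ and $\Pi_1$, where $w_1$ is the longest element for $\Pi_1$.

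Let $R\subset A$ be the subtorus with cocharacter basis $\Pi_1^\vee$. As $w_1$ acts trivially on $A/R$, the involution $\theta$ permutes the basis $\Pi^\vee\setminus\Pi_1^\vee$ of $X_*(A/R)$. So $(A/R)^\theta$ is connected, and is the image of $A^+$. It follows that $A^\theta=A^+R^\theta$. Since $\theta$ inverts $R$, the group $R^\theta$ is generated by the $\ga^\vee(-1)$ with $\ga\in\Pi_1$. Conversely, $\theta$ fixes $\ga^\vee(-1)$ for every real $\ga$.
\end{proof}

By (F3), $N/K=A^\natural/D_0$ is abelian, so $N$ normalizes every group between $K$ and $N$. It is the full normalizer of such a group, by (F3) applied to $G_{ad}$. The symmetric subgroups for $\theta$ are therefore the groups
\begin{equation}\label{eq:H}
H=KD,\qquad D_0\subset D\subset A^\natural .
\end{equation}
Here $D=H\cap A$, and $H$ is defined over $k$ exactly when $D$ is $\Ga$-stable. The group $H^\circ$ corresponds to $D_0D^\circ$. Since $K\cap B\subset B\cap\theta(B)$, the group $H\cap B$ is generated by $D$ and the $U_\al$ with $\al\in\Phi_0\cap\Phi^+$. (This is also the scheme-theoretic intersection, because $(B\cap\theta(B))^\theta$ is smooth.) As $HB$ is open, we obtain
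\begin{equation}\label{eq:AX}
A_X=A/D,\qquad\cala_X=A^\natural/D.
\end{equation}
We write $\fX=X^*(A_X)$. This lattice contains $\Lam$, and $\theta$ acts on it by $-1$.

\begin{Lem}\label{L:flat}
The subgroup $\cala_X^\flat$ is the image of $Z$.
\end{Lem}

\begin{proof}
It is the image of the centralizer of $H$, so it suffices to show that an element $g$ centralizing $K$ lies in $KZ$. Let $(T,B_1)$ be a $\theta$-stable Borel pair. The sum of its positive coroots is a regular cocharacter of $T^+\subset K$, so $g\in T$. By (F3), the image of $g$ in $T_{ad}$ is $\theta$-fixed. Since $\theta$ permutes the simple roots of $B_1$, the group $T_{ad}^\theta$ is connected, and is the image of $T^+$. Hence $g\in T^+Z$.
\end{proof}

\subsection{Geometric cocycles}
We recall the definitions of \cite[Section 3.4]{Les}. Put $X^\circ=H^\circ\backslash G$, with weight lattice $\fX^\circ$. By \cite[Theorem 6.7]{Kn96} and \cite[Theorem 2]{Los}, the \emph{distinguished roots} of $X^\circ$ are the $\ga\in\fX^\circ\cap\zz\Phi$ with $2\ga\in\bar\De$. In positive characteristic we take this as the definition. Replacing each such $2\ga$ by $\ga$ in $\bar\De$ gives a $\Ga$-stable basis of a lattice $\Lam^d\subset\zz\Phi$.

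The group $\Aut_d(X)$ is the quotient of $\cala_X$ with character group $(\fX\cap\Lam^d)/\Lam$. It is killed by $2$, hence \'etale, and $Z$ maps to it trivially. By Lemma \ref{L:flat}, $X$ is well adapted exactly when
\begin{equation}\label{eq:adapted}
A^\natural/DZ\lra\Aut_d(X)
\end{equation}
is bijective.

The semi-linear equivariant automorphisms of $X_{\kbar}$ form an extension of $\Ga$ by $\cala_X$. Push it out to an extension of $\Ga$ by $\Aut_d(X)$. The $k$-structure of $X$ splits this extension, and $\mu_X$ is the ratio of this splitting to a reference splitting which depends, up to conjugacy, only on $G$ and $X_{\kbar}$. For $X^\circ$ the reference splitting is the one which doubles no distinguished root, and for $X$ it is the image of that one. We use only two immediate consequences of the definition, neither of which depends on the normalization chosen for $X^\circ$.
\begin{enumerate}
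\item[(G1)] If $X'$ is a $G$-form of $X$ given by a cocycle $c$ with values in $\cala_X$, then $[\mu_{X'}]$ is the product of $[\mu_X]$ and the image of $c$.
\item[(G2)] The class $[\mu_X]$ is the image of $[\mu_{X^\circ}]$.
\end{enumerate}

For $t\in S(k)$, let $X_t=H_t\backslash G$ be the symmetric variety given by \eqref{eq:H} for the $k$-involution $\Ad(t)\theta$ and the same group $D$.

\begin{Prop}\label{P:twist}
The variety $X_t$ is a $G$-form of $X$, given by a cocycle $c_t$ with values in $A^\natural$. If $H$ is connected, every class in $H^1(k,\Aut_d(X))$ is the image of some $c_t$. Consequently every class is of the form $[\mu_{X_t}]$.
\end{Prop}

\begin{proof}
Write $t=q(a)$. By \eqref{eq:conj}, $H_t=aHa^{-1}$. So $Hg\mapsto H_tag$ is an equivariant isomorphism over $\kbar$, with cocycle $c_t(\sig)=a^{-1}\sig(a)$.

Suppose that $H$ is connected, and let $S^d$ be the $k$-torus with character lattice $\Lam^d$. Then $q$ factors through $S^d$, and there is an exact sequence
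\[
1\lra\Aut_d(X)\lra S^d\lra S\lra1.
\]
The image of $c_t$ is the image of $t$ under the connecting map. That map is onto, because $S^d$ is induced and so $H^1(k,S^d)=1$. The last claim follows from (G1).
\end{proof}

\section{The dual group and the dual involution}\label{S:dual}

\subsection{Associated roots}
By a \emph{ray} of $\Phi$ we mean a half-line $r=\qq_{>0}\bar\al$ with $\al\in\Phi\setminus\Phi_0$, and we then say that $\al$ \emph{lies over} $r$. A ray is \emph{positive} or \emph{simple} if some positive or simple root lies over it. Let $\nu_r$ be the primitive vector of $\zz\Phi$ on $r$.

The normalized spherical roots of $X$ are the $\nu_r$ with $r$ simple. If such a $\nu_r$ is a root, it is its own \emph{associated root}. Otherwise its associated roots are the unique strongly orthogonal positive roots $\ga_1,\ga_2$ such that $\nu_r=\ga_1+\ga_2$ and $\ga_1^\vee-\ga_2^\vee$ is a difference of two simple coroots. The dual sequence is defined by the following statements \cite[Theorems 7.1, 7.3, 7.7]{KS}.
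\begin{itemize}
\item The associated coroots are the simple roots of a connected reductive subgroup $\hat G_X\subset\check G$ containing $\check A$.
\item Put $\fX^{sv}=\fX+\sum_{r\text{ simple}}\zz\nu_r$. There is a connected reductive group $\check G_X$ with maximal torus $\check A_X=\fX^{sv}\otimes\cc^\times$, whose simple coroots are these $\nu_r$ and whose simple roots are the restrictions of their associated coroots.
\item The natural map $\check A_X\to\check A$ extends to a homomorphism $\varphi:\check G_X\to\hat G_X$ with finite kernel.
\end{itemize}
We take $\varphi$ to be distinguished in the sense of \cite[Section 2]{Kn19}. All we need from this normalization is that $\check G_X^*=\varphi(\check G_X)$ is $\Ga$-stable.

Simple roots do not pass to subsystems, so we need a description of all the roots of these groups. For any ray $r$, define
\[
\hat\Phi_r=\begin{cases}
\{\ga\}&\text{if $r$ contains a root $\ga$ (necessarily real),}\\
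\{\al\text{ over }r:\langle\rho_0,\al^\vee\rangle=0\}&\text{otherwise.}
\end{cases}
\]

\begin{Lem}\label{L:ray}
If $r$ contains no root, then $\hat\Phi_r=\{\ga,-\theta\ga\}$ is a pair of strongly orthogonal roots. In all cases $\nu_r$ is the sum of the elements of $\hat\Phi_r$. If $r$ is simple, these elements are the associated roots of $\nu_r$.
\end{Lem}

\begin{proof}
Roots are primitive in $\zz\Phi$, so we may assume that $r$ contains no root. Fix an $\Aut(\Phi)$-invariant inner product. If $\al$ lies over $r$, so does $\al'=-\theta\al$, and $\al'\neq\pm\al$. The vector $\al+\al'\in r$ is not a root, and neither is $\al-\al'$, by \eqref{eq:normal}. So $\al$ and $\al'$ are strongly orthogonal, and $|\bar\al|^2=2|\al|^2$.

Let $\be\neq\al,\al'$ lie over $r$, and write $\bar\be=c\bar\al$ with $c\in\qq_{>0}$. Then
\[
|\be|^2=c^2|\al|^2,\qquad(\be,\al)+(\be,\al')=c|\al|^2 .
\]
The squared lengths of two non-orthogonal roots have ratio $1$, $2^{\pm1}$ or $3^{\pm1}$, so $c=1$. Each of the two inner products is then at most $|\al|^2/2$, so both equal $|\al|^2/2$. It follows that the roots over $r$ are
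\[
e_1\pm e_j\qquad(2\le j\le m),
\]
where $e_1=\bar\al/2$, the vectors $e_2,\dots,e_m$ are $\theta$-fixed, and all the $e_i$ are orthogonal and of equal length.

The differences $\pm e_i\pm e_j$ with $2\le i<j$ are imaginary roots. Conversely, suppose that $\delta\in\Phi_0$ and $(\delta,\pm e_j)>0$. Then $e_1\pm e_j-\delta$ is a root over $r$. As $2e_j$ is not a root, $\delta$ is one of these differences. Hence the Levi subsystem $\Phi_r=\{\al\in\Phi:\bar\al\in\qq r\}$ is the orthogonal sum of $\{\pm e_i\pm e_j:1\le i<j\le m\}$ and a system of imaginary roots. Since $\zz\Phi_r$ is saturated in $\zz\Phi$, we get $\nu_r=2e_1$.

Choose the signs and the numbering so that $e_i\pm e_j$ is positive for $2\le i<j$. Then $(\rho_0,e_1\pm e_j)=\pm(m-j)|e_j|^2$, so $\hat\Phi_r=\{e_1\pm e_m\}$. If $r$ is simple, then $\Phi_r$ is a standard Levi subsystem, because $\bar\De$ is linearly independent. The roots $e_{m-1}\pm e_m$ then lie in $\De$, and their coroots have the same difference as those of $e_1\pm e_m$.
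\end{proof}

Let $w_r$ be the product of the reflections in the roots of $\hat\Phi_r$. It commutes with $\theta$ and fixes $\rho_0$. On the $(-1)$-eigenspace of $\theta$ it is the reflection $\lambda\mapsto\lambda-\langle\lambda,\ga^\vee\rangle\nu_r$, for any $\ga\in\hat\Phi_r$. Let $W_X\subset W(\Phi)$ be generated by the $w_r$ with $r$ simple. An element of $W_X$ which is trivial on that eigenspace lies in $W(\Phi_0)$ and fixes $\rho_0$, so is trivial. Thus $W_X$ is identified with the little Weyl group.

\begin{Prop}\label{P:roots}
The roots of $\hat G_X$ are the $\ga^\vee$ with $\ga\in\bigcup_r\hat\Phi_r$, where $r$ runs over all rays. The coroots of $\check G_X$ are the $\nu_r$, and the root belonging to $\nu_r$ is the restriction of $\ga^\vee$ for any $\ga\in\hat\Phi_r$. The lattice $\fX^{sv}$ is generated by $\fX$ and the real roots.
\end{Prop}

\begin{proof}
The group $W_X$ permutes the sets $\hat\Phi_r$, and moves any ray to a simple one. By Lemma \ref{L:ray} it lies in the Weyl group of $\hat G_X$ and induces that of $\check G_X$. This proves the claim for $\check G_X$, and shows that each listed $\ga^\vee$ is a root of $\hat G_X$.

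Conversely, let $\al^\vee$ be a root of $\hat G_X$. Up to sign, $\al$ is a sum of associated roots, so $\bar\al\neq0$. After applying $W_X$, we may assume that $\al$ lies over a simple ray $r$. By the linear independence of $\bar\De$, only elements of $\hat\Phi_r$ occur in the sum. These are mutually orthogonal members of a base, so $\al\in\hat\Phi_r$.

For the last claim, note that $\nu_r=\bar\ga\in\Lam\subset\fX$ when $\nu_r$ is not a root.
\end{proof}

\begin{Lem}\label{L:trivial}
We have $w(a)a^{-1}\in D_0$ for all $w\in W_X$ and $a\in A^\natural$.
\end{Lem}

\begin{proof}
The group $W_X$ preserves $A^\natural$, so we may assume $w=w_r$. Let $\ga\in\hat\Phi_r$, and recall that $\bar\ga(a)=1$. If $\ga$ is real, then $\ga(a)=\pm1$ and $w_r(a)a^{-1}=\ga^\vee(\pm1)$. Otherwise $w_r(a)a^{-1}=(\ga^\vee+\theta\ga^\vee)(\ga(a))^{-1}\in A^+$. Now apply Lemma \ref{L:KA}.
\end{proof}

\subsection{The dual symmetric variety}
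The next lemma reproves what we need from \cite[Theorem 7.10]{KS} and \cite[Proposition 7.10]{Les}.

\begin{Lem}\label{L:rigid}
Any two extensions of $\check A_X\to\check A$ to homomorphisms $\check G_X\to\hat G_X$ are $\check A$-conjugate. For each extension $\varphi$, there is a unique involution $\vartheta$ of $\hat G_X$ which induces $-\theta$ on $\check A$ and fixes the image of $\varphi$ pointwise. The normalizer of $\varphi(\check A_X)$ in this image normalizes $\check A$, and acts on it through $W_X$.
\end{Lem}

\begin{proof}
Fix simple root vectors $E_r$ of $\check G_X$. By Proposition \ref{P:roots}, comparing weights of $\check A_X$ gives
\[
d\varphi(E_r)=\sum_{\ga\in\hat\Phi_r}E_\ga,\qquad E_\ga\in\check{\mathfrak g}_{\ga^\vee}.
\]
The bracket of this vector with the image of the opposite root vector is $\nu_r=\sum_\ga\ga$, so each $E_\ga$ is non-zero. Thus the $E_\ga$ form a pinning of $\hat G_X$. This pinning determines $\varphi$, and any two pinnings are $\check A$-conjugate.

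The involution $-\theta$ preserves each $\hat\Phi_r$. An automorphism inducing it fixes the image of $\varphi$ exactly when it preserves the pinning, so $\vartheta$ exists and is unique. Finally, the root $\mathrm{SL}_2$ of a simple ray $r$ maps diagonally to the commuting root $\mathrm{SL}_2$'s of $\hat\Phi_r$. Its reflection therefore acts on $\check A$ as $w_r$.
\end{proof}

For our distinguished $\varphi$, uniqueness shows that $\vartheta$ commutes with $\Ga$ and is the dual involution of \cite{Les}. This defines $\hat X$ and $\hat s$ as in the introduction. In these terms, $x\in\hat X^\heartsuit$ means that there is $g\in\check G_X^*$ such that $s=g\hat s(x)g^{-1}$ satisfies
\begin{equation}\label{eq:heart}
s=b^{-1}\vartheta(b)\ \text{ for some }b\in\check A,\qquad\quad\al^\vee(s)=1\ \text{ for all }\al\in\Phi_0 .
\end{equation}
The first condition expresses the semi-simplicity of $x$; see \cite[Section 8.2]{Les}.

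\section{Endoscopic varieties}\label{S:endo}

Fix $x\in\hat X^{\heartsuit,\Ga}$, and let $g$ and $s$ be as in \eqref{eq:heart}. We use $\Ad(g)$, which commutes with $\vartheta$, to identify \eqref{eq:descendant} with
\[
C\overset{\varphi}{\lra}Z_{\hat G_X}(s)^\circ\subset Z_{\check G}(s)^\circ=\check G_\fe,\qquad C=\varphi^{-1}(Z_{\hat G_X}(s))^\circ.
\]

\subsection{The endoscopic root system}
Let $(A_\fe,B_\fe)$ be a Borel pair of $G_\fe$ over $k$. Over $\ks$ we have identified $A_\fe$ with $A$, and the roots of $G_\fe$ with
\[
\Phi_\fe=\{\al\in\Phi:\al^\vee(s)=1\},\qquad\Phi_\fe^+=\Phi_\fe\cap\Phi^+ .
\]
By \eqref{eq:heart}, $s=(b\,\theta(b))^{-1}$. Hence
\begin{equation}\label{eq:key}
\text{$\Phi_\fe$ is $\theta$-stable, and contains every real and every imaginary root.}
\end{equation}
Proposition \ref{P:transfer} now gives $\cali(G_\fe)\neq\emptyset$. In particular, Lemma \ref{L:ray} applies to $\Phi_\fe$.

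\begin{Lem}\label{L:same}
If $r$ is a ray of $\Phi_\fe$, then $\hat\Phi_r$ and $\nu_r$ are the same for $\Phi_\fe$ as for $\Phi$. The roots of $Z_{\hat G_X}(s)^\circ$ and of $C$ are those roots of $\hat G_X$ and of $\check G_X$ which belong to rays of $\Phi_\fe$.
\end{Lem}

\begin{proof}
By \eqref{eq:key}, the two systems have the same real roots and the same $\rho_0$. So the set attached to $r$ by $\Phi_\fe$ is $\hat\Phi_r\cap\Phi_\fe$. By Lemma \ref{L:ray} it has as many elements as $\hat\Phi_r$, and the first claim follows.

Thus $s$ acts trivially on $\bigoplus_{\ga\in\hat\Phi_r}\check{\mathfrak g}_{\ga^\vee}$ when $r$ is a ray of $\Phi_\fe$. For any other ray, $\hat\Phi_r\cap\Phi_\fe$ is empty and $s$ fixes no non-zero vector of this space. The root space of $\check G_X$ belonging to $r$ embeds in it, so Proposition \ref{P:roots} gives the second claim.
\end{proof}

The group $C$ contains $\check A_X$ and has a symmetric set of roots, so it is reductive.

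\begin{Lem}\label{L:galois}
The $k$-torus $A_\fe$ is the twist of $A$ by a cocycle $\sig\mapsto w_\sig\in W_X$. A different choice of $g$ changes the identification of $A_\fe$ with $A$ by an element of $W_X$.
\end{Lem}

\begin{proof}
An element $\sig\in\Ga$ acts on $\check G_\fe$ by $\Ad(g\sig(g)^{-1})\circ\sig$. This automorphism of $\check G$ fixes $s$ and preserves $\check G_X^*$, hence preserves $\varphi(C)$. Composing it with conjugation by an element of $\varphi(C)\subset\check G_\fe$, we obtain an automorphism $\Ad(n_\sig)\circ\sig$, with $n_\sig\in\check G_X^*$, which preserves $\varphi(\check A_X)$ and the positive roots of $\varphi(C)$. By Lemma \ref{L:rigid}, $n_\sig$ acts on $\check A$ by some $w_\sig\in W_X$.

Now $w_\sig\sig$ commutes with $\theta$, fixes $\rho_0$, and preserves the positive rays of $\Phi_\fe$. So it preserves $\Phi_\fe^+$, and is the action of $\sig$ on the based root datum of $G_\fe$. In particular $w_\sig$ is a cocycle. For another choice $g'$, apply the same argument to $\Ad(g'g^{-1})$.
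\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{The variety.} Since $W_X$ commutes with $\theta$, Lemma \ref{L:galois} shows that $\theta$ is $k$-rational on $A_\fe$. By Proposition \ref{P:descent}, some $\theta_\fe\in\cali(G_\fe)$ is defined over $k$. Fix any such $\theta_\fe$ for now, and give its invariants the subscript $\fe$.

By Lemma \ref{L:KA} and \eqref{eq:key}, $K_\fe\cap A_\fe=D_0$. Since $\Phi_\fe\subset\Phi$, we have $Z\subset Z_\fe$ and $A^\natural\subset A_\fe^\natural$. By Lemmas \ref{L:trivial} and \ref{L:galois}, the inclusion
\[
j:A^\natural/D_0\hookrightarrow A_\fe^\natural/D_0
\]
is $\Ga$-equivariant and independent of $g$. In particular $D=H\cap A$ is $\Ga$-stable as a subgroup of $A_\fe$. By \eqref{eq:H},
\[
H_\fe=K_\fe D
\]
is a symmetric $k$-subgroup of $G_\fe$. By \eqref{eq:AX}, $A_{X_\fe}=A_\fe/D$. This proves \eqref{i:torus}.

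\emph{The dual sequence.} The varieties $X$ and $X_\fe$ have the same weight lattice and the same real roots, hence the same $\fX^{sv}$. By Lemma \ref{L:same} and Proposition \ref{P:roots} for $X_\fe$, we have $\hat G_{X_\fe}=Z_{\hat G_X}(s)^\circ$, and $\check G_{X_\fe}$ has the same root datum as $C$. Identify the last two groups. Then $\varphi|_C$ and the distinguished morphism of $X_\fe$ extend the same map of tori. By Lemma \ref{L:rigid} for $X_\fe$, they are conjugate under $\check A\subset\check G_\fe$, and this conjugation matches the dual involutions. This proves \eqref{i:dual}.

\emph{The morphism.} Assume that $X$ is well adapted. By \eqref{eq:adapted} we may define $\dist_\fe$ as the composite
\[
\Aut_d(X)=A^\natural/DZ\overset{j}{\lra}A_\fe^\natural/DZ_\fe\lra\Aut_d(X_\fe).
\]
It is a $\Ga$-equivariant homomorphism of \'etale groups, so a $k$-morphism. It depends on neither $g$ nor $\theta_\fe$. This proves \eqref{i:dist}.

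\emph{The cocycle.} By Proposition \ref{P:twist} for $X^\circ$, the class $[\mu_{X^\circ}]$ is the image of a cocycle $c$ with values in $A^\natural/D_0$. By the same proposition for $X_\fe^\circ$, we can replace $\theta_\fe$ by $\Ad(t)\theta_\fe$, with $t\in S_\fe(k)$, so that $[\mu_{X_\fe^\circ}]$ is the image of $j\circ c$. The preceding steps hold for this new choice. By (G2), $[\mu_X]$ is the image of $c$ and $[\mu_{X_\fe}]$ is the image of $j\circ c$. This proves \eqref{i:cocycle}.

\emph{Uniqueness.} Let $X'=H'\backslash G_\fe$ be a symmetric $k$-variety, for an involution $\theta'$, whose canonical torus is $A_\fe/D$. We first show that it is a $G_\fe$-form of $X_\fe$. Working over $\kbar$, we may conjugate so that $(A_\fe,B_\fe)$ is admissible for $\theta'$. Then $H'\cap A_\fe=D$. On $\qq\Phi_\fe$, both $\theta'$ and $\theta_\fe$ have $(-1)$-eigenspace $\qq\fX\cap\qq\Phi_\fe$. Both preserve an $\Aut(\Phi_\fe)$-invariant inner product, so they agree there. By Proposition \ref{P:descent}, their restrictions to $G_{\fe,der}$ are $A_\fe$-conjugate. Hence $H'=(G_{\fe,der}^{\theta'})^\circ D$ is conjugate to $H_\fe$.

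Now suppose that $[\mu_{X'}]=[\mu_{X_\fe}]$. By (G1), the cocycle of an isomorphism $X_{\fe,\kbar}\to X'_{\kbar}$ becomes a coboundary in $\Aut_d(X_\fe)$. After we change the isomorphism by an element of $\cala_{X_\fe}$, the cocycle takes values in the kernel of $\cala_{X_\fe}\to\Aut_d(X_\fe)$. If $X_\fe$ is well adapted, this kernel is $\cala_{X_\fe}^\flat$.
\end{proof}

\subsection{Embedding the torus}
The group $H$ acts on $G$ by conjugation, commuting with $\theta$, and hence on $X$. A cocycle $\xi$ with values in $H$ therefore defines a pure inner twist $(G^\xi,\theta^\xi,X^\xi)$. We regard $A_X$ as the $A$-orbit of the base point of $X$. The second hypothesis below is \cite[Assumption 7.15]{Les}.

\begin{Prop}\label{P:flat}
Suppose that $k$ is finite, or that $k$ is perfect and every $\Ga$-stable regular semi-simple $H$-orbit in $X$ contains a $k$-point of some pure inner twist. Then, for some $\xi$, the inclusions $A^-\subset G$ and $A_X\subset X$ define $k$-embeddings $A_\fe^-\to G^\xi$ and $A_{X_\fe}\to X^\xi$. The image of $A_\fe^-$ is a maximal $\theta^\xi$-split torus.
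\end{Prop}

\begin{proof}
By (F2), some $m_\sig\in K$ acts on $A^-$ as $w_\sig$. Since $A^-$ maps onto $A_X$, it suffices to find a cocycle $\xi$ such that $\Ad(\xi_\sig)=\Ad(m_\sig)$ on $A^-$. If $k$ is finite, it is enough to arrange this for the Frobenius $F$. By Lang's theorem $m_F=h^{-1}F(h)$ with $h\in K$, and we take $\xi_\sig=h^{-1}\sig(h)$.

If $k$ is infinite, then $A_{X_\fe}(k)$ is Zariski dense. So it contains a point $y$ which is regular semi-simple in $X$ and for which $q(y)\in G_{ad}$ has centralizer $Z_G(A^-)$ in $G$. We have $m_\sig\cdot\sig(y)=y$, so the $H$-orbit of $y$ is $\Ga$-stable. The hypothesis gives a cocycle $\xi$ which, after a change by a coboundary, satisfies $\xi_\sig\cdot\sig(y)=y$. Thus $\xi_\sig m_\sig^{-1}$ fixes $y$. The map $X\to G_{ad}$ given by $Hv\mapsto\theta(v)^{-1}v$ is $H$-equivariant and sends $y$ to $q(y)$. Hence $\xi_\sig m_\sig^{-1}$ centralizes $A^-$.
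\end{proof}

\begin{Ex}\label{E:circle}
The embedding can fail to exist without such a hypothesis. Take $k=\rr$, $G=\Res_{\cc/\rr}\mathrm{SL}_2$ and $H=\mathrm{SU}_2$. Then $\hat G_X=\check G=\mathrm{PGL}_2\times\mathrm{PGL}_2$, with $\Ga$ exchanging the factors. With $d=\mathrm{diag}(1,-1)$, the normalization of \cite{Kn19} gives $\vartheta(a,b)=(dbd,dad)$. The map $\hat s$ identifies $\hat X$ with the set of pairs $(u,du^{-1}d)$.

Let $R\subset\mathrm{PGL}_2$ be the torus of rotations, which $d$ inverts, and let $u\in R$ satisfy $u^2\neq1$. There are no imaginary roots, so $(u,u)=\hat s(x)$ for some $x\in\hat X^{\heartsuit,\Ga}$. Here $\check G_\fe=R\times R$, and $\Ga$ acts by inversion on $\varphi(\check G_{X,x})=\{(a,a^{-1})\}$. Condition \eqref{i:dual} of Theorem \ref{T:main} therefore forces $A_\fe^-$ to be the circle group.

On the other hand, $H^1(\rr,\mathrm{SU}_2)$ is represented by the central cocycles $\pm1$, so every $(G^\xi,\theta^\xi)$ is isomorphic to $(G,\theta)$. The real points of a $\theta$-split torus of $G$ are Hermitian matrices, and these contain no circle group.
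\end{Ex}

\end{document}
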